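\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Spectral gaps by finite rank approximation]{On spectral gaps of growth-fragmentation semigroups by finite rank approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Mokhtar-Kharroubi and Banasiak on spectral gaps and asynchronous exponential growth of growth-fragmentation semigroups in $L^1(\mathbb R_+;(1+x)^\alpha dx)$ and $L^1(\mathbb R_+;x^\alpha dx)$, under their assumptions. We split the fragmentation operator into an operator of finite rank and a remainder so small that, with the remainder alone, solutions decay at any prescribed exponential rate. A single estimate then gives well-posedness in both spaces and shows that the essential spectral radius is zero. No weak compactness, resolvent compactness or comparison theorem for spectral radii is needed.
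\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation and general assumptions}\mbox{}

Our subject is the long time behaviour of the equation
\begin{equation}\label{GF}
\partial_tu(x,t)+\partial_x[r(x)u(x,t)]+a(x)u(x,t)=\int_x^{\infty}a(y)b(x,y)u(y,t)\,dy\quad(x,t>0)
\end{equation}
for the size distribution of particles that grow at speed $r$ and break up at rate $a$. Here $r$ is continuous and strictly positive on $(0,\infty)$, $0\le a\in L^1_{loc}(0,\infty)$, and $b\ge0$ is measurable with $b(x,y)=0$ for $x\ge y$. We fix $\alpha>0$ and work in $X=L^1(\mathbb R_+;w(x)dx)$, in either of the two settings of \cite{MB}:
\begin{align}
&w(x)=(1+x)^\alpha,&&r(x)\le C(1+x),&&\int_0^1\frac{dx}{r(x)}<\infty;\label{partly}\\
&w(x)=x^\alpha,&&r(x)\le Cx.&&\label{fully}
\end{align}
These are the \emph{partly singular} and the \emph{fully singular} growth rates. In the first case \eqref{GF} carries the boundary condition $r(x)u(x,t)\to0$ as $x\to0$. In both cases $\int_1^\infty dx/r(x)=\infty$.

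The sublevel sets of $a$ are assumed to be thin:
\begin{equation}\label{thin}
\int_0^\infty\frac{1_{\{a<c\}}(x)}{r(x)}\,dx<\infty\qquad(c>0).
\end{equation}
Under \eqref{partly} this is a condition at infinity only. For the kernel we set $\rho(y)=w(y)^{-1}\int_0^yw(x)b(x,y)\,dx$ and assume
\begin{equation}\label{moment}
\sup_{y>0}\rho(y)<\infty,\qquad\lim_{c\to\infty}\ \sup_{\{y:\,a(y)\ge c\}}\rho(y)<1.
\end{equation}
These are the two conditions under which the semigroup is constructed in \cite{MB}. Finally, with supports understood as essential supports, we assume that either
\begin{equation}\label{irr1}
\text{for each }x>0,\text{ the support of }y\mapsto a(y)b(x,y)\text{ is unbounded,}
\end{equation}
or, for some $p\in[0,1)$,
\begin{equation}\label{irr2}
a>0\text{ a.e.}\quad\text{and}\quad\inf\operatorname{supp}b(\cdot,y)\le py\quad(y>0).
\end{equation}

Let $T$ be the generator of the transport semigroup
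\begin{equation}\label{U}
(U(t)f)(y)=e^{-\int_x^y\frac{a(s)}{r(s)}ds}\,\frac{r(x)f(x)}{r(y)},\qquad\text{where }\int_x^y\frac{ds}{r(s)}=t,
\end{equation}
the value being $0$ if no such $x>0$ exists. Let $B$ be the integral operator on the right of \eqref{GF}. We write $r_\sigma$ for the spectral radius and $r_{ess}$ for the essential spectral radius, that is, the spectral radius modulo compact operators.

Mokhtar-Kharroubi and Banasiak \cite[Theorems 3.8 and 4.9]{MB} proved that the semigroup $(V(t))_{t\ge0}$ generated by $T+B$ has a spectral gap, $r_{ess}(V(t))<r_\sigma(V(t))$, and asynchronous exponential growth. They obtain generation from Desch's theorem, and compactness of the resolvent from a weak compactness argument. They then remove a weakly compact part of $B$. By the convex compactness property of the strong operator topology and a stability theorem for essential spectra, this leaves $r_{ess}$ unchanged. By Marek's comparison theorem and the equality of type and spectral bound in $L^1$, it lowers $r_\sigma$. The later paper \cite{BPS} builds on the same chain of arguments.

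Other methods work under different hypotheses, and some of them allow singular kernels such as mitosis, which are not considered here. Mischler and Scher \cite{MS} use a factorization of the semigroup. Bernard and Gabriel \cite{BG} start from the Perron eigenelements and prove quasi-compactness by creation of moments. Ca\~nizo, Gabriel and Yolda\c{s} \cite{CGY} solve the dual eigenproblem and apply Harris's theorem. Villemonais and Watson \cite{VW} use quasi-stationary distributions.

Apart from elementary semigroup theory, we need two textbook results. The first is the Miyadera--Voigt theorem \cite[Section III.3.c]{EN}.

\begin{theorem}\label{MV}
Let $G$ generate a $C_0$-semigroup $(S(t))_{t\ge0}$ on a Banach space, and let $H$ be a $G$-bounded operator on $D(G)$. Suppose that $\int_0^1\|HS(t)f\|\,dt\le\gamma\|f\|$ for some $\gamma<1$ and all $f\in D(G)$. Then $G+H$, with domain $D(G)$, generates a $C_0$-semigroup $(S_H(t))_{t\ge0}$, and
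\[
S_H(t)f=S(t)f+\int_0^tS_H(t-s)HS(s)f\,ds\qquad(f\in D(G)).
\]
\end{theorem}

The second is the Perron--Frobenius theorem; see \cite[Theorem VI.3.5]{EN2} or \cite[Proposition 3.2 and Theorem 3.4]{AG}. As in \cite{MB}, it is used only at the end, once the spectral gap has been proved. A positive semigroup $(V(t))_{t\ge0}$ is \emph{irreducible} if, for all nonzero $f\ge0$ in the space and $\varphi\ge0$ in its dual, $\langle\varphi,V(t)f\rangle>0$ for some $t>0$.

\begin{theorem}\label{PF}
Let $(V(t))_{t\ge0}$ be a positive irreducible $C_0$-semigroup on an $L^1$-space, with $r_{ess}(V(1))<r_\sigma(V(1))=e^{\lambda_0}$. Then there are $\delta>0$ and a rank one projection $P=\langle\mathbf e,\cdot\rangle\mathbf f$, with $\mathbf e$ and $\mathbf f$ strictly positive, such that
\begin{equation}\label{AEG}
\|e^{-\lambda_0t}V(t)-P\|=O(e^{-\delta t})\qquad(t\to\infty).
\end{equation}
In particular, $\lambda_0$ is an isolated, algebraically simple, dominant eigenvalue of the generator, and $P$ is its spectral projection.
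\end{theorem}

\subsection{Main results}\mbox{}

The following statement contains both main theorems of \cite{MB}, and sharpens them by identifying the essential spectral radius.

\begin{theorem}\label{main}
In either setting \eqref{partly} or \eqref{fully}, assume \eqref{thin}, \eqref{moment} and one of \eqref{irr1}, \eqref{irr2}. Then $T+B:D(T)\to X$ generates a positive irreducible $C_0$-semigroup $(V(t))_{t\ge0}$ on $X$ such that
\[
r_{ess}(V(t))=0<r_\sigma(V(t))\qquad(t>0),
\]
and this semigroup has the asynchronous exponential growth property \eqref{AEG}.
\end{theorem}

The idea is as follows. For parent sizes in a compact interval, the kernel of $B$ is an integrable function of two variables, so it can be approximated in the mean by a step function. The error need not be small in operator norm. However, the Miyadera condition integrates the error along a characteristic, and in one dimension this is an integration over the parent size. Smallness in the mean is therefore enough. Parent sizes outside the interval are controlled by \eqref{thin} and \eqref{moment}.

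Several ingredients are borrowed. Splitting the generator and applying Duhamel's formula is the classical way to bound $r_{ess}$, and is used in \cite{MS,MB}. Approximation of collision kernels by degenerate ones is familiar from neutron transport \cite{MK}. The observation that fragmentation is a Miyadera perturbation in higher moment spaces is taken from \cite{BL}, and the elementary bound \eqref{one} below is the one behind the smoothing estimate of \cite{MB}. The irreducibility argument is of a known type; see \cite{Be,MB}, and \cite{BPS} for necessary and sufficient conditions. Our contribution lies in Lemmas \ref{pointwise} and \ref{split}, which bound $r_{ess}$ directly.

\section{The method of characteristics}\label{char}

We use the travel time as the size variable and absorb the weight into the unknown. The two settings then become one. The function $\tau(x)=\int_1^xds/r(s)$ is a $C^1$-diffeomorphism of $(0,\infty)$ onto an interval $J=(\ell,\infty)$, where $-\infty\le\ell<0$. The formula
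\[
(\Gamma f)(\tau(x))=r(x)w(x)f(x)
\]
defines an isometric lattice isomorphism of $X$ onto $L^1(J)$. Put $\omega=\alpha C$, so that $rw'\le\omega w$ in both settings, and define
\begin{align*}
q(\tau(x))&=a(x)+\omega-\frac{r(x)w'(x)}{w(x)}\ \ge\ a(x),\\
k(\tau(x),\tau(y))&=\frac{r(x)w(x)}{w(y)}\,a(y)b(x,y).
\end{align*}
Then $0\le q\in L^1_{loc}(J)$ and $k\ge0$. For $x\le y$ in $J$ let $E(x,y)=e^{-\int_x^yq}$. On $L^1(J)$ consider
\[
(S(t)f)(y)=1_{\{y-t>\ell\}}E(y-t,y)f(y-t),\qquad(Kf)(x)=\int_Jk(x,y)f(y)\,dy.
\]
The operators $S(t)$ form a semigroup of positive contractions. It is strongly continuous by dominated convergence and the continuity of translations. Taking the Laplace transform, we find that its generator $G$ satisfies
\begin{equation}\label{res}
((\lambda-G)^{-1}f)(y)=\int_\ell^ye^{-\lambda(y-x)}E(x,y)f(x)\,dx\qquad(\lambda>0).
\end{equation}
For $0<x\le y$ the definition of $q$ gives
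\[
E(\tau(x),\tau(y))=e^{-\omega(\tau(y)-\tau(x))}\,\frac{w(y)}{w(x)}\,e^{-\int_x^y\frac{a(s)}{r(s)}ds}.
\]
Comparing with \eqref{U}, and changing variables in the integral defining $B$, we get
\begin{equation}\label{similar}
U(t)=e^{\omega t}\,\Gamma^{-1}S(t)\Gamma,\qquad T=\Gamma^{-1}(G+\omega)\Gamma,\qquad B=\Gamma^{-1}K\Gamma.
\end{equation}
In particular, \eqref{U} does define a $C_0$-semigroup on $X$.

\begin{lemma}\label{hyp}
Under the assumptions of Theorem \ref{main}:
\begin{enumerate}
\item[(a)] the set $\{q<c\}$ has finite Lebesgue measure for every $c>0$;
\item[(b)] $\int_Jk(x,y)\,dx\le\theta q(y)+h(y)$ for some $\theta\in(0,1)$ and $0\le h\in L^1(J)$;
\item[(c)] $\int_\ell^m\int_m^\infty k(x,y)\,dy\,dx>0$ for every $m\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This follows from \eqref{thin}, since $q\circ\tau\ge a$ and $d\tau=dx/r(x)$.

(b) By \eqref{moment} there are $\theta\in(0,1)$ and $c>0$ with $\rho\le\theta$ on $\{a\ge c\}$. Hence
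\[
\int_Jk(z,\tau(y))\,dz=a(y)\rho(y)\le\theta q(\tau(y))+c\,(\sup\rho)\,1_{\{a<c\}}(y).
\]
By \eqref{thin}, the last term is integrable as a function of $\tau(y)$.

(c) It suffices to show, for each $m>0$, that $a(y)b(x,y)$ does not vanish a.e.\ on $\{x<m<y\}$. Under \eqref{irr1}, $\int_m^\infty a(y)b(x,y)\,dy>0$ for each $x<m$. Under \eqref{irr2}, $\int_0^ma(y)b(x,y)\,dx>0$ for a.e.\ $y>m$ with $py<m$.
\end{proof}

\section{The construction}

From now on $x$ and $y$ denote points of $J$, norms refer to $L^1(J)$, and we use only properties (a), (b) and (c). We set $\eta=\theta^{1/3}<1$ and fix an arbitrary decay rate $\mu>0$.

\subsection{A pointwise estimate}\mbox{}

A fraction $1-\eta$ of the absorption compensates the factor $e^{\mu(y-x)}$, with a loss that disappears at both ends of $J$.

\begin{lemma}\label{pointwise}
There are $M<\infty$ and a function $\Phi:J\to[0,M]$, tending to $0$ at both ends of $J$, such that
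\[
e^{\mu(y-x)}E(x,y)\le e^{\Phi(y)}E(x,y)^\eta\qquad(\ell<x\le y).
\]
In particular, $\|S(t)\|\le e^{M-\mu t}$.
\end{lemma}

\begin{proof}
The function $g=(\mu+1-(1-\eta)q)^+$ is bounded and vanishes outside a sublevel set of $q$, so it is integrable by (a). Extend it by zero outside $J$ and put
\[
M=\int_Jg,\qquad\Phi(y)=\int_{y-M}^yg.
\]
Then $0\le\Phi\le M$, and $\Phi(y)\to0$ as $y\to\ell$ or $y\to\infty$. Moreover,
\[
\int_x^y\bigl(\mu-(1-\eta)q\bigr)\le\int_x^yg-(y-x)\le\Phi(y).
\]
Indeed, the last inequality is clear if $y-x\le M$, and otherwise the middle expression is negative. Now take exponentials and multiply by $E(x,y)^\eta$. The bound on $S(t)$ follows from $\|S(t)\|\le\sup_xE(x,x+t)$.
\end{proof}

\subsection{A splitting of the fragmentation kernel}\mbox{}

By a step function we mean a finite linear combination of indicator functions of compact rectangles in $J\times J$.

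\begin{lemma}\label{split}
There are $\gamma<1$ and a decomposition $k=k_0+k_1$, with $k_1$ a step function, such that $\kappa(y)=\int_J|k_0(x,y)|\,dx$ satisfies
\begin{equation}\label{key}
\int_x^\infty e^{\mu(y-x)}E(x,y)\kappa(y)\,dy\le\gamma\qquad(x\in J).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ with $\gamma:=\eta+2\varepsilon e^M<1$. Then choose a compact interval $I\subset J$ such that
\[
e^{\Phi}\le1/\eta\ \text{ on }J\setminus I,\qquad\int_{J\setminus I}h\le\varepsilon.
\]
By (b), and since $q$ is integrable on $I$, the function $k(x,y)1_I(y)$ belongs to $L^1(J\times J)$. Let $k_1$ be a step function within distance $\varepsilon$ of it in that space, and put $k_0=k-k_1$. Using (b) for $y\notin I$, we get $\kappa\le\theta q1_{J\setminus I}+h_0$, where
\[
h_0(y)=h(y)1_{J\setminus I}(y)+\int_J|k(x,y)1_I(y)-k_1(x,y)|\,dx,\qquad\|h_0\|\le2\varepsilon.
\]
As $\theta=\eta^3$, it follows that $e^\Phi\kappa\le\eta^2q+e^Mh_0$. Next,
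\begin{equation}\label{one}
\int_x^\infty\eta q(y)E(x,y)^\eta\,dy=-\int_x^\infty\partial_y\bigl[E(x,y)^\eta\bigr]\,dy\le1.
\end{equation}
By Lemma \ref{pointwise}, the left side of \eqref{key} is therefore at most
\[
\int_x^\infty\bigl(\eta^2q(y)+e^Mh_0(y)\bigr)E(x,y)^\eta\,dy\le\eta+2\varepsilon e^M=\gamma.\qedhere
\]
\end{proof}

\subsection{On the full semigroup}\mbox{}

Estimate \eqref{key} gives both generation and the essential spectral radius.

\begin{proposition}\label{full}
The operator $G+K:D(G)\to L^1(J)$ is well defined and generates a positive $C_0$-semigroup $(W(t))_{t\ge0}$ with $r_{ess}(W(t))=0$ for all $t>0$.
\end{proposition}

\begin{proof}
Let $K_0$ and $K_1$ be the integral operators with kernels $k_0$ and $k_1$. The operator $K_1$ is bounded and of finite rank. The integral defining $K_0u$ converges absolutely a.e.\ whenever $\kappa u\in L^1(J)$, and then $\|K_0u\|\le\|\kappa u\|$. By Tonelli's theorem, \eqref{res} and \eqref{key},
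\begin{equation}\label{rel}
\|\kappa\,(\lambda-G)^{-1}f\|\le\gamma\|f\|\qquad(\lambda>0,\ f\in L^1(J)).
\end{equation}
So $K_0$ and $K$ are defined on $D(G)$ and are $G$-bounded. For $f\in D(G)$, the substitution $y=x+t$ and \eqref{key} give
\begin{equation}\label{miy}
\begin{split}
\int_0^\infty e^{\mu t}\|K_0S(t)f\|\,dt&\le\int_J|f(x)|\int_0^\infty e^{\mu t}E(x,x+t)\kappa(x+t)\,dt\,dx\\
&\le\gamma\|f\|.
\end{split}
\end{equation}
By Theorem \ref{MV}, $G+K_0$ generates a $C_0$-semigroup $(W_0(t))_{t\ge0}$. Put $N(t)=\sup_{s\le t}e^{\mu s}\|W_0(s)\|<\infty$. The formula in Theorem \ref{MV}, together with Lemma \ref{pointwise}, \eqref{miy} and the density of $D(G)$, yields $N(t)\le e^M+\gamma N(t)$. Thus
\begin{equation}\label{decay}
\|W_0(t)\|\le\frac{e^M}{1-\gamma}\,e^{-\mu t}\qquad(t\ge0).
\end{equation}

Since $K_1$ is bounded, $G+K$ generates a $C_0$-semigroup $(W(t))_{t\ge0}$, and
\[
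W(t)-W_0(t)=\int_0^tW_0(t-s)K_1W(s)\,ds
\]
as a strong integral. Because $K_1$ has finite rank, $s\mapsto W_0(t-s)K_1$ is continuous in operator norm. Replacing this function by piecewise constant approximations shows that the integral is a norm limit of finite rank operators, hence compact. By \eqref{decay},
\[
r_{ess}(W(t))=r_{ess}(W_0(t))\le r_\sigma(W_0(t))\le e^{-\mu t}.
\]
The semigroup $(W(t))_{t\ge0}$ does not depend on $\mu$, so $r_{ess}(W(t))=0$ for $t>0$.

Finally, \eqref{rel} gives $\|K(\lambda-G)^{-1}\|\le\gamma+\|K_1\|/\lambda<1$ for large $\lambda$. For such $\lambda$,
\[
(\lambda-G-K)^{-1}=(\lambda-G)^{-1}\sum_{n\ge0}[K(\lambda-G)^{-1}]^n\ge0,
\]
so the semigroup is positive.
\end{proof}

\subsection{Spectral gap of $(V(t))_{t\ge0}$ in $X$}\mbox{}

Since the essential spectral radius vanishes, any positive lower bound on the spectral radius gives a gap. Such a bound comes with the proof of irreducibility.

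\begin{proposition}\label{positive}
The semigroup $(W(t))_{t\ge0}$ is irreducible, and $r_\sigma(W(t))>0$ for all $t>0$.
\end{proposition}

\begin{proof}
Fix $\lambda>0$ larger than the type of the semigroup and let $R=(\lambda-G-K)^{-1}\ge0$. Let $f\ge0$ be nonzero, and put $u=Rf$ and $v=f+Ku\ge f$. Then $u=(\lambda-G)^{-1}v$. By \eqref{res}, $u$ is continuous on $J$, and $u(y)>0$ exactly when $\int_\ell^yv>0$.

Suppose that $u$ has a zero. Since $v\ne0$, it has a largest zero $m\in J$. Then $u>0$ on $(m,\infty)$, and by (c)
\[
0=\int_\ell^mv\ \ge\ \int_\ell^m\int_m^\infty k(x,y)u(y)\,dy\,dx>0,
\]
a contradiction. So $u>0$ everywhere. As $u=\int_0^\infty e^{-\lambda t}W(t)f\,dt$, the semigroup is irreducible.

Now let $f$ be the indicator function of a compact interval in $J$ of positive length. Since $Rf$ is continuous and strictly positive, $Rf\ge cf$ for some $c>0$. Then $R^nf\ge c^nf$ for all $n$, so $r_\sigma(R)\ge c$. Thus $R$ has a spectral value $\nu\ne0$, and $\lambda-1/\nu$ lies in the spectrum of $G+K$. The type $\omega_0$ of the semigroup is therefore finite, and $r_\sigma(W(t))=e^{\omega_0t}>0$.
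\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{similar} and Proposition \ref{full}, $T+B$ with domain $D(T)$ generates the positive $C_0$-semigroup $V(t)=e^{\omega t}\,\Gamma^{-1}W(t)\Gamma$. By Propositions \ref{full} and \ref{positive}, it is irreducible and $r_{ess}(V(t))=0<r_\sigma(V(t))$ for $t>0$. Theorem \ref{PF} now gives \eqref{AEG}.
\end{proof}

\begin{remark}
The mass conservation $\int_0^yxb(x,y)\,dx=y$, assumed in \cite{MB}, was not used. The form of the weight entered only through $rw'\le\omega w$. The problem left open in \cite{MB}, which concerns the weight $(1+x)^\alpha$ when $\int_0^1dx/r(x)=\infty$, is not settled here: with mass conservation, \eqref{thin} and \eqref{moment} are incompatible in that case, as observed there.
\end{remark}

\end{document}
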